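\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{obs}{Observation}
\title{On exact stationary distributions of dependent populations
driven by multiplicative white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study interacting populations whose growth rates are perturbed by Gaussian
white noise. Vitanov and Vitanov found the stationary probability density
function (p.d.f.) for one population and an approximation for two. The exact
solutions found elsewhere are, with few exceptions, products of Gamma
densities. We obtain exact solutions with dependent populations for:
(i) two populations, one of them noisy, with a growth rate that depends on the
other through a polynomial of any degree; (ii) any number of Lotka--Volterra
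populations, one of them noisy; and (iii) two Lotka--Volterra populations with
negatively correlated noises. Each solution holds under explicit relations
among the coefficients and attracts all initial states in total variation.
We then classify the stationary distributions whose moments are ratios of Gamma
functions, under stability assumptions on the interactions. For two
populations whose noises are not positive multiples of each other, the product
laws and the new laws are the only ones. For any number of populations with
independent nonzero noises, only the product laws occur. The results hold for
equations of It\^o kind and of Stratonovich kind.
\end{abstract}

\section{Introduction}
A random environment replaces the equilibrium of a system of populations by a
stationary probability distribution. General theorems tell when this
distribution exists, but formulas for it are rare once two populations interact
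(Appendix A reviews earlier work). Vitanov and Vitanov \cite{vv} considered the
equations
\begin{equation}\label{a1}
\dot\rho_i=F_i(\rho_1,\dots,\rho_n)+\eta_i\,G_i(\rho_1,\dots,\rho_n),
\qquad i=1,\dots,n,
\end{equation}
with polynomials $F_i,G_i$ and white noises $\eta_i$. They gave the stationary
p.d.f.\ for $n=1$. For $n=2$ they treated an example approximately, by
adiabatic elimination.

For Lotka--Volterra equations it is now known exactly when the stationary
populations are independent, and the law is then a product of Gamma laws
\cite{oo,cms}. Apart from laws for a single noise common to all populations
\cite{chen}, the only exact solution with dependent populations that we know of
is a chain with fixed interactions and noises \cite{fw}. Here we find new
families of such solutions. One of them solves the two-population example of
\cite{vv} exactly under one relation between its coefficients. Another holds
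for every $n$. We also show that for $n=2$ our list is complete within a
natural class of closed forms.

Section 2 sets up the model and an equation for its moments. Section 3 treats
the It\^o case: Propositions 1--3 give the solutions, and Propositions 4 and 5
give the converse results. Section 4 treats the Stratonovich case, and
Section 5 states what remains open. Appendix B contains the tools for
stationarity and convergence. Appendix C contains the analysis of the moment
equation.

\section{Model equations and their moments}
We take the case $\alpha^0_{ij}=0$ of the model of \cite{vv}, which is the case
treated there by adiabatic elimination:
\begin{equation}\label{b1}
\dot\rho_i=\rho_i\Big(r_i^0-\sum_{j=1}^n b_{ij}\rho_j\Big)+\rho_i\eta_i,
\qquad b_{ij}=-r_i^0r_{ij}.
\end{equation}
We assume $b_{ii}>0$. The noises may be correlated or absent: $\eta_i\,dt=dB_i$,
where $B$ is a Brownian motion with covariance matrix $\Sigma t$. Put
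$D_i=\Sigma_{ii}/2$, $x_j=b_{jj}\rho_j$ and $a_{ij}=b_{ij}/b_{jj}$. Then
\begin{equation}\label{b2}
d\ln x_i=\Big(\mu_i-\sum_{j=1}^n a_{ij}x_j\Big)dt+dB_i,\qquad a_{ii}=1,
\end{equation}
where the constants $\mu_i$ depend on the kind of stochastic integral. Write
$A=(a_{ij})$. A \emph{coexistence state} is a positive vector $x^*$ with
$Ax^*=\mu$. All distributions below are probability measures on
$(0,\infty)^n$. We call a stationary distribution \emph{globally attracting} if
the law of $x(t)$ converges to it in total variation from every initial state.
It is then the only stationary distribution.

Let $x^s=\prod x_i^{s_i}$, $S=\sum s_i$ and
\[
\gamma_2(s)=\tfrac12 s^{T}\Sigma s,\qquad
\gamma(s)=\gamma_2(s)+\mu\cdot s,\qquad
\ell_j(s)=\sum_i a_{ij}s_i .
\]
The generator $L$ of Eq.~(\ref{b2}) acts by
$Lx^s=\big(\gamma(s)-\sum_j\ell_j(s)x_j\big)x^s$. If a stationary distribution
has finite moments $M(s)=E\,x^s$, $s\in\mathbb N_0^n$, It\^o's formula gives
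\begin{equation}\label{b3}
\gamma(s)M(s)=\sum_j\ell_j(s)M(s+e_j),
\end{equation}
where $e_j$ are the unit vectors. With $R_j(s)=M(s+e_j)/M(s)$ this reads
$\gamma=\sum_j\ell_jR_j$. Observation 1 in Appendix B gives a converse.

Borrowing a term from \cite{janson}, we say that the moments are of
\emph{Gamma type} if
\begin{equation}\label{b4}
M(s)=e^{\lambda\cdot s}\prod_{k=1}^{K}
\left(\frac{\Gamma(\beta_k+\alpha_k\cdot s)}{\Gamma(\beta_k)}\right)^{\varepsilon_k},
\qquad s\in\mathbb N_0^n,
\end{equation}
with $\lambda\in\mathbb R^n$, $\beta_k>0$, $\varepsilon_k=\pm1$ and nonzero
$\alpha_k\in\mathbb N_0^n$. This class contains every vector of monomials in
independent Gamma variables and components of independent Dirichlet vectors.

Let $\zeta(\theta,D)$ denote a Gamma variable with shape $\theta/D$ and scale
$D$, and the constant $\theta$ if $D=0$. Its mean is $\theta$, and
$E\zeta^{s+1}=(\theta+Ds)E\zeta^s$. The known product solution consists of
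independent variables $x_j=\zeta(x_j^*,D_j)$. It has $R_j=x_j^*+D_js_j$, so it
solves Eq.~(\ref{b3}) exactly when
\begin{equation}\label{C}
\Sigma_{ij}=a_{ij}D_j+a_{ji}D_i\qquad\text{for all } i\ne j .
\end{equation}

\section{The case of It\^o equations}
In this section $\mu_i=r_i^0-D_i$. We begin with two populations and noise in
the first one only. Here the growth rate of the first population may depend
nonlinearly on the second:
\begin{equation}\label{c1}
d\ln x_1=\big(\phi(x_2)-x_1\big)dt+dB_1,\qquad
d\ln x_2=(\mu_2-x_1-x_2)\,dt .
\end{equation}

\begin{prop}
Let $D=D_1>0$ and $\mu_2>0$. Let $\phi$ be a polynomial with $\phi(0)<\mu_2$
and $\phi(\mu_2)>0$. Let $u\in(0,1)$ have the p.d.f.
\begin{equation}\label{c2}
g(u)=\frac{\mathcal N}{u(1-u)}\exp\int_{1/2}^{u}
\frac{\mu_2(1-w)-\phi(\mu_2w)}{Dw(1-w)}\,dw ,
\end{equation}
where $\mathcal N$ normalizes, and let $\zeta=\zeta(\mu_2,D)$ be independent of
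$u$. Then the law of
\[
x_1=(1-u)\zeta,\qquad x_2=\mu_2u
\]
is a globally attracting stationary distribution of Eqs.~(\ref{c1}).
\end{prop}

\begin{proof}
At the ends of $(0,1)$ the function $g$ behaves like
$u^{(\mu_2-\phi(0))/D-1}$ and $(1-u)^{\phi(\mu_2)/D-1}$, so it is integrable.

Along a solution, $u=x_2/\mu_2$ satisfies $\dot u=u\,(\mu_2(1-u)-x_1)$. Hence
$u$ is bounded, the drift of $\ln x_1$ is bounded above, and there is no
explosion. The region $U=\{u<1\}$ is never left. On a path with $u\ge1$ for all
time we would have $u\to1$ and $\int_0^\infty x_1\,dt<\infty$. Then
$t^{-1}\ln x_1\to\phi(\mu_2)>0$, which is a contradiction. So $U$ is entered
almost surely.

Write $\partial_i=\partial/\partial\ln x_i$, $a=\mu_2/D$ and
$\xi=x_1/(D(1-u))$. In logarithmic variables the proposed density is
$p=u\,g(u)\,\xi^ae^{-\xi}/\Gamma(a)$ on $U$. Its extension by zero is smooth,
because of the factor $e^{-\xi}$. The probability current is
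\begin{align*}
J_1&=(\phi-x_1)p-D\,\partial_1p=(\phi-\mu_2+Du\xi)\,p,\\
J_2&=(\mu_2-x_1-x_2)\,p=D(1-u)(a-\xi)\,p .
\end{align*}
For $\psi=D(1-u)p$ we have
\[
\partial_1\ln\psi=a-\xi,\qquad
\partial_2\ln\psi=\frac{\mu_2(1-u)-\phi}{D(1-u)}+\frac{u(a-\xi)}{1-u}.
\]
Thus $J_1=-\partial_2\psi$ and $J_2=\partial_1\psi$. The current has zero
divergence, and $p$ is stationary by Observation 1. The bracket of $\partial_1$
with the drift is $-x_1(\partial_1+\partial_2)$, so Observation 2 applies.
\end{proof}

We apply this to the two-population example of \cite[Section 3]{vv}, where
$D_1=1/2$ and $D_2=0$. It has the form (\ref{c1}), with
$\phi=\mu_1-a_{12}x_2$, when $a_{21}=1$, that is, when
$r_1^0r_{11}=r_2^0r_{21}$. Let $\mu_2>0$, and let
\[
q_1=(\mu_1-a_{12}\mu_2)/D,\qquad q_2=(\mu_2-\mu_1)/D
\]
be positive. Then $u$ has the Beta$(q_2,q_1)$ law, and for $0<x_2<\mu_2$ the
exact stationary p.d.f.\ is
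\begin{equation}\label{c3}
p^0(x_1,x_2)\propto x_1^{\mu_2/D-1}\,x_2^{q_2-1}\,(\mu_2-x_2)^{q_1-1-\mu_2/D}
\exp\Big(-\frac{\mu_2x_1}{D(\mu_2-x_2)}\Big).
\end{equation}
Adiabatic elimination sets $x_1=\mu_2-x_2$. The exact relation has the extra
independent factor $\zeta/\mu_2$ on the right. With $h=1-a_{12}>0$, the
approximation gives $x_1$ a Gamma law with shape $q_1$ and scale $D/h$.
Therefore
\[
\frac{E_{\rm exact}\,x_1^k}{E_{\rm adiabatic}\,x_1^k}
=\prod_{i=0}^{k-1}\frac{h(\mu_2+iD)}{h\mu_2+iD}.
\]
The approximate mean is correct. Every higher moment is wrong unless
$a_{12}=0$, and it is too large by an unbounded factor as $h\to0$.

The solution (\ref{c3}) extends to any number of populations.

\begin{prop}
In Eq.~(\ref{b2}) let $D=D_1>0$ and $D_2=\dots=D_n=0$. Let $A$ be invertible,
let $x^*$ be a coexistence state, and let $\mu_2,\dots,\mu_n$ be positive and
distinct. Suppose that for some $c>0$ and all $j,k\ge2$
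\begin{equation}\label{c4}
a_{j1}=1,\qquad (1-a_{1j})\mu_j=cD,\qquad
a_{jk}\mu_k+a_{kj}\mu_j=\mu_j+\mu_k .
\end{equation}
Put $\theta=\sum_ix_i^*$, $q_1=cx_1^*/\theta$ and $q_j=cx_j^*/\mu_j$ for
$j\ge2$. Let $z$ be a Dirichlet$(q_1,\dots,q_n)$ vector, independent of
$\zeta=\zeta(\theta,D)$. Then the law of
\[
x_1=\zeta z_1,\qquad x_j=\mu_jz_j\quad(j\ge2)
\]
is a globally attracting stationary distribution. With
$z_1=1-\sum_{j\ge2}x_j/\mu_j$, its p.d.f.\ on $\{z_1>0\}$ is
\begin{equation}\label{c5}
p^0(x)\propto x_1^{\theta/D-1}\,z_1^{\,q_1-1-\theta/D}\,e^{-x_1/(Dz_1)}
\prod_{j\ge2}x_j^{q_j-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $u=\sum_{j\ge2}x_j/\mu_j$. The first and third conditions in (\ref{c4})
give
\begin{equation}\label{c6}
\dot u=(1-u)\sum_{j\ge2}x_j-ux_1 .
\end{equation}
As before, there is no explosion and $U=\{u<1\}$ is never left. The right side
of (\ref{c6}) vanishes at $x^*$, so $x_1^*=(1-u^*)\theta$. Hence
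$q_1=c(1-u^*)$ and $\sum_iq_i=c$. The first row of $Ax^*=\mu$ reads
$\mu_1=\theta-cDu^*$, so
\begin{equation}\label{c7}
\theta+Dq_1=\mu_1+cD .
\end{equation}

The proposed law has
\[
R_1=\frac{(\theta+Ds_1)(s_1+q_1)}{S+c},\qquad
R_j=\frac{\mu_j(s_j+q_j)}{S+c}\quad(j\ge2).
\]
Since $\ell_1=S$, Eq.~(\ref{b3}) is the polynomial identity
\begin{equation}\label{c8}
(S+c)(Ds_1^2+\mu\cdot s)=S(\theta+Ds_1)(s_1+q_1)
+\sum_{j\ge2}\mu_j\ell_j(s)(s_j+q_j).
\end{equation}
The cubic terms on both sides are $DSs_1^2$. The coefficients of $s_1^2$ agree
by (\ref{c7}), and those of $s_1s_j$ agree by (\ref{c7}) and the second
condition in (\ref{c4}). Those of $s_js_k$, $j,k\ge2$, agree by the third
condition. The linear terms on the right are
$c\sum_jx_j^*\ell_j(s)=c\,\mu\cdot s$. So the law is stationary by
Observation 1.

Next we show that $U$ is entered almost surely. In (\ref{c8}) put
$s=-q+\epsilon e_j$ with $j\ge2$, divide by $\epsilon$, and let $\epsilon\to0$.
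This gives $\mu_j\ell_j(q)=\mu\cdot q-Dq_1^2$. Hence $\sum_iq_i\ln x_i$ has
drift
\[
Dq_1^2+(1-u)(\mu\cdot q-Dq_1^2)-cx_1 .
\]
On a path with $u\ge1$ for all time, (\ref{c6}) gives $u\to1$ and
$\int_0^\infty x_1\,dt<\infty$. Then $t^{-1}\sum_iq_i\ln x_i\to Dq_1^2>0$.
Since $x_2,\dots,x_n$ are bounded, $x_1\to\infty$, which is a contradiction.

It remains to check H\"ormander's condition. Let $A_j=\sum_ia_{ij}\partial_i$,
so that the drift is $X=\sum_i\mu_i\partial_i-\sum_jx_jA_j$. Let $\mathcal M$ be
the module over smooth functions generated by $\partial_1$ and its iterated
brackets with $\partial_1$ and $X$. It is closed under brackets with $X$ and
with its own elements. It contains $A_1$, because $[\partial_1,X]=-x_1A_1$.
Since $A_1=\sum_i\partial_i$, it also contains $[A_1,X]=-\sum_jx_jA_j$. So it is
closed under brackets with $\sum_i\mu_i\partial_i$, and it contains
$\sum_{j\ge2}\mu_j^kx_jA_j$ for all $k\ge0$. The $\mu_j$ are distinct, so by the
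Vandermonde determinant it contains every $A_j$. These fields span the space,
and Observation 2 applies.
\end{proof}

The hypotheses can be met for every $n$. Choose $\theta,c>0$, a point $z^*$ of
the open simplex and an antisymmetric matrix $\omega=(\omega_{jk})_{j,k\ge2}$.
Put
\[
\mu_1=\theta-cD(1-z_1^*),\quad \mu_j=\theta+\sum_{k\ge2}\omega_{jk}z_k^*,\quad
a_{1j}=1-\frac{cD}{\mu_j},\quad a_{jk}=1+\frac{\omega_{jk}}{\mu_k},
\]
and $a_{j1}=1$. Then (\ref{c4}) holds, with $x_1^*=\theta z_1^*$ and
$x_j^*=\mu_jz_j^*$. Also
$\det A\prod_{j\ge2}\mu_j=\det(\omega+cD\,\mathbf 1\mathbf 1^T)$. So the other
hypotheses hold for generic small $\omega$.

We now let both members of a pair of populations be noisy, and consider the
relations
\begin{equation}\label{N}
\Sigma_{12}=D_1(a_{21}-1)=D_2(a_{12}-1).
\end{equation}

\begin{prop}
Let $n=2$, $D_1,D_2>0$ and $a_{12}a_{21}<1$. Suppose that a coexistence state
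exists and that (\ref{N}) holds. Then $\Sigma_{12}<0$, and the numbers
$\Delta=D_1+D_2+\Sigma_{12}$,
\[
q_1=\frac{\mu_1-a_{12}\mu_2}{\Delta},\qquad
q_2=\frac{\mu_2-a_{21}\mu_1}{\Delta},\qquad
\theta=\frac{D_2\mu_1+D_1\mu_2}{\Delta}
\]
are positive. Let $\zeta_1=\zeta(\theta,D_1)$, $\zeta_2=\zeta(\theta,D_2)$ and
$Z\sim{\rm Beta}(q_1,q_2)$ be independent. Then the law of
\[
x_1=\zeta_1Z,\qquad x_2=\zeta_2(1-Z)
\]
is a globally attracting stationary distribution. With $k_i=\theta/D_i$, its
p.d.f.\ is
\begin{equation}\label{c9}
p^0(x)\propto x_1^{k_1-1}x_2^{k_2-1}\int_0^1 z^{q_1-k_1-1}(1-z)^{q_2-k_2-1}
\exp\Big(-\frac{x_1}{D_1z}-\frac{x_2}{D_2(1-z)}\Big)dz .
\end{equation}
\end{prop}

\begin{proof}
Put $h_1=1-a_{21}$ and $h_2=1-a_{12}$, so that $D_1h_1=D_2h_2=-\Sigma_{12}$.
Then
\[
D_1\det A=D_1(h_1+h_2-h_1h_2)=h_2\Delta .
\]
As $\Delta=\gamma_2(1,1)\ge0$ and $\det A>0$, we get $\Delta>0$, $h_2>0$ and
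$\Sigma_{12}<0$. Also $q_i=x_i^*\det A/\Delta>0$. Put $c=q_1+q_2$, which equals
$(h_1\mu_1+h_2\mu_2)/\Delta$. Substitution gives
\begin{equation}\label{c10}
D_1c=h_2\theta,\qquad D_2c=h_1\theta,\qquad
\mu_1=\theta-D_1q_2,\qquad \mu_2=\theta-D_2q_1 .
\end{equation}
In particular $\theta>0$, and
\[
\ell_1=S+c-\frac c\theta(\theta+D_2s_2),\qquad
\ell_2=S+c-\frac c\theta(\theta+D_1s_1).
\]
The proposed law has $R_j=(\theta+D_js_j)(s_j+q_j)/(S+c)$. Since
$(s_1+q_1)+(s_2+q_2)=S+c$, the denominators cancel:
\begin{align*}
\ell_1R_1+\ell_2R_2
&=\sum_{j=1}^2(\theta+D_js_j)(s_j+q_j)
-\frac c\theta(\theta+D_1s_1)(\theta+D_2s_2)\\
&=D_1s_1^2+D_2s_2^2-\frac{cD_1D_2}{\theta}s_1s_2
+(\theta-D_1q_2)s_1+(\theta-D_2q_1)s_2 .
\end{align*}
By (\ref{c10}) this is $\gamma(s)$, so the law is stationary by Observation 1.

If $\Sigma$ is invertible, H\"ormander's condition is immediate. Otherwise the
noise field is $\sigma_1\partial_1+\sigma_2\partial_2$ with
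$\sigma_1\sigma_2<0$. Its first two brackets with the drift are
$-\sum_j\sigma_jx_jA_j$ and $-\sum_j\sigma_j^2x_jA_j$, which are linearly
independent. Observation 2 applies with $U$ the whole quadrant.
\end{proof}

Thus every pair of negatively correlated noises with $\Delta>0$ determines one
interaction matrix, and for this matrix the problem is solved for all growth
rates that allow coexistence. The interaction is competition if
$|\Sigma_{12}|<\min D_i$, mutualism if $|\Sigma_{12}|>\max D_i$, and predation
in between. The populations are always dependent, since
${\rm Cov}(x_1,x_2)=-x_1^*x_2^*/(c+1)$. The case $D_2=0$ of (\ref{N}) is
$a_{21}=1$, which was solved in (\ref{c3}).

The next result shows that no solution of Gamma type has been missed.

\begin{prop}
Let $n=2$ and $a_{12}a_{21}<1$, and suppose that a coexistence state exists.
Suppose that no relation $v_2B_1=v_1B_2$ with $v_1,v_2>0$ holds. Then
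Eq.~(\ref{b2}) has a stationary distribution with moments of Gamma type if and
only if (\ref{C}) or (\ref{N}) holds.
\end{prop}

\begin{proof}
Necessity is Observation 3 in Appendix C. Under (\ref{C}) the product law is
stationary by Observation 1. Under (\ref{N}) with $D_1D_2>0$ we use
Proposition 3. Under (\ref{N}) with, say, $D_2=0$, we have $D_1>0$ and
$a_{21}=1$. Then $x^*>0$ gives $a_{12}\mu_2<\mu_1<\mu_2$ and $\mu_2>0$, and we
use (\ref{c3}).
\end{proof}

For the example of \cite{vv} this leaves exactly two cases. One is $a_{21}=0$,
where the second population does not feel the noise. The other is $a_{21}=1$,
with the solution (\ref{c3}).

Our dependent solutions all have either a noiseless population or negatively
correlated noises. This is unavoidable, for any number of populations.

\begin{prop}
Let $\Sigma$ be positive definite with nonnegative entries, as it is for
independent nonzero noises. Suppose that $a_{ij}a_{ji}<1$ for $i\ne j$, that
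$A^Ts^0$ is positive for some positive vector $s^0$, and that a coexistence
state exists. If a stationary distribution has moments of Gamma type, then
(\ref{C}) holds and the distribution is the product law. The same is true if
the moments are given by (\ref{b4}) multiplied by a rational function of $s$.
\end{prop}

\begin{proof}
Observation 4 in Appendix C gives (\ref{C}). Under (\ref{C}) with $\Sigma$
positive definite, the product law is the only stationary distribution
\cite[Theorem 4.2]{cms}.
\end{proof}

The two conditions on $A$ hold for weak competition, $0\le a_{ij}<1$. They also
hold whenever all principal minors of $A$ are positive.

\section{The case of Stratonovich equations}
Now the noise term of Eq.~(\ref{b1}) is read as $\rho_i\circ dB_i$.

\begin{prop}
Propositions 1--5 hold for the Stratonovich equations, with $\mu_i=r_i^0$ in
place of $\mu_i=r_i^0-D_i$.
\end{prop}

\begin{proof}
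The ordinary chain rule gives Eq.~(\ref{b2}), and likewise Eqs.~(\ref{c1}),
with no correction to the drift. The proofs in Section 3 use only these
equations.
\end{proof}

The conditions (\ref{C}), (\ref{c4}) and (\ref{N}) do not contain the growth
rate of any noisy population. So they are the same for both kinds of integral.

As an application we take the example of \cite[Section 4]{vv}, again with
$r_1^0r_{11}=r_2^0r_{21}$. Its stationary p.d.f.\ is (\ref{c3}) with $D=1/2$,
$\mu_2=r_2^0>0$ and
\[
q_1=2r_1^0\Big(1-\frac{r_{12}}{r_{22}}\Big),\qquad q_2=2(r_2^0-r_1^0),
\]
provided these are positive. For the It\^o equations with the same coefficients
the parameters are $q_1-1$ and $q_2+1$, and the Gamma factor is unchanged.

\section{Concluding remarks}
Neither detailed balance nor independence is needed for an exact stationary
solution. The laws (\ref{c3}), (\ref{c5}) and (\ref{c9}) share one structure:
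the populations take random shares of a whole, and each noisy population is
multiplied by its own independent Gamma factor. They hold for all noise
intensities that allow coexistence and satisfy the stated relations, so they
can be used to test approximate methods.

Three problems remain open: (i) closed forms outside the class (\ref{b4}),
which our converse results do not exclude; (ii) the classification for $n\ge3$
when some noises are absent or negatively correlated; and (iii) the models of
\cite{vv} with $\alpha_{ij}^0\ne0$, in which the noise amplitude depends
nonlinearly on the densities.

\appendix
\section{Earlier work on stationary distributions}
Hening and Nguyen \cite{hn} give general criteria for existence of and
convergence to a stationary distribution under nondegenerate noise. Dimentberg
\cite{dim} found independent Gamma laws for a noisy prey and a predator without
self-limitation. In logarithmic variables Eq.~(\ref{b2}) is the exponentially
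reflected Brownian motion of O'Connell and Ortmann \cite{oo}. They obtained the
product law under (\ref{C}), which is the skew-symmetry condition of Harrison
and Williams \cite{hw}. Capit\'an, Meg\'ias and Sard\'on \cite{cms} derive the
same law from a metriplectic structure, and prove that (\ref{C}) is also
necessary for independence.

Chen et al.\ \cite{chen} treat populations with a common growth rate and one
common noise, and obtain Gamma laws carried by rays. Such noise is excluded in
Proposition 4. Hofbauer and Imhof \cite{hi} characterize the Dirichlet
stationary laws of stochastic replicator equations, by a condition on symmetric
sums of coefficients similar to the third one in (\ref{c4}).

The closest result is that of FitzGerald and Warren \cite{fw}. They describe
the stationary law of a chain of exponentially reflected Brownian motions with
a wall, of any length, through a log-gamma polymer. Their two-particle system
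is the point $D_1=1/2$, $D_2=1$, $\Sigma_{12}=-1$, $a_{12}=0$, $a_{21}=-1$ of
the family (\ref{N}). At this point Proposition 3 agrees with their Theorem 3.
For hard reflection in a wedge, Dieker and Moriarty \cite{dm} found the
stationary densities that are finite sums of exponentials. Proposition 4 plays
a similar role for Eq.~(\ref{b2}).

\section{Stationarity and convergence}
Here $y=\ln x$ solves $dy=f(y)\,dt+dB$ with smooth $f$ and does not explode.
For Eq.~(\ref{b2}) with $n=2$ and $a_{12}a_{21}<1$, explosion is excluded as
follows. There are $w_1,w_2>0$ with $\sum_{i,j}w_ia_{ij}x_ix_j\ge0$ for
$x\ge0$. (Take $w_1=|a_{21}|$, $w_2=|a_{12}|$, and replace a zero weight by a
small one if the other is nonzero; if both vanish, take any weights.) Then
$L(w\cdot x)\le{\rm const}\;w\cdot x$. So $x$, and with it $f(y)$, is bounded on
finite time intervals.

\begin{obs}
A probability measure $\pi$ is stationary if $\int L\varphi\,d\pi=0$ for all
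smooth $\varphi$ of compact support. For Eq.~(\ref{b2}) this holds if $x$ has a
finite mean under $\pi$ and $M(s)=\int x^sd\pi$ satisfies Eq.~(\ref{b3}) for
all purely imaginary $s$.
\end{obs}

\begin{proof}
The first statement is Echeverr\'ia's theorem \cite[Theorem 4.9.17]{ek},
together with uniqueness of solutions. For the second, write $\varphi(y)$ as a
Fourier integral of the functions $e^{s\cdot y}=x^s$, and use Fubini's theorem.
\end{proof}

H\"ormander's condition says that the noise fields, together with their
iterated brackets with the noise fields and the drift, span $\mathbb R^n$ at
each point.

\begin{obs}
Let $U$ be a connected open set that the process never leaves, and enters
almost surely from every state. Let H\"ormander's condition hold on $U$. Then a
stationary distribution $\pi$ whose density $p$ is positive on $U$ and zero
elsewhere is globally attracting.
\end{obs}

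\begin{proof}
On $U$ the transition probabilities $P_t$ have densities that are smooth in
both variables \cite{ik}. By Scheff\'e's lemma, $P_1 1_E$ is continuous for
every Borel set $E$. Suppose that $p'\ne p$ is another invariant density on
$U$. Then $(p'-p)^+$ is invariant too. So $E=\{p'>p\}$ satisfies $0<\pi(E)<1$
and $P_11_E=1_E$ almost everywhere. This is impossible for a continuous
function on a connected set.

A continuous Markov semigroup of integral operators on $L^1$ that has exactly
one invariant density, positive almost everywhere, takes every density to that
one in $L^1$ as $t\to\infty$ \cite{pr}. Applied to the density of
$P_1(y,\cdot)$, this gives convergence from every $y\in U$. The Markov property
extends it to the other states.
\end{proof}

\section{Solutions of Gamma type of the moment equation}
Let $M$ be given by (\ref{b4}), and extend it to complex $s$ by the same
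formula. The $R_j$ are rational. So if Eq.~(\ref{b3}) holds on $\mathbb N_0^n$,
it holds identically.

Each $\alpha_k$ is a multiple of a vector $v\in\mathbb N_0^n$ with coprime
entries. Collecting factors, we write
$M(s)=e^{\lambda\cdot s}\prod_vF_v(v\cdot s)$, with $F_v=1$ for all but finitely
many $v$. All zeros and poles of $F_v$ are real and negative. The function
\begin{equation}\label{e1}
f_v(w)=\frac{F_v(w+1)}{F_v(w)}
=c_vw^{m_v}\Big(1+\frac{d_v}{w}+O(w^{-2})\Big),\qquad w\to\infty,
\end{equation}
is rational, with $c_v>0$ and $m_v\in\mathbb Z$. Since
$R_j=e^{\lambda_j}\prod_v\prod_{0\le i<v_j}f_v(v\cdot s+i)$, the leading
homogeneous part of $R_j$ is
\begin{equation}\label{e2}
H_j=C_j\prod_v(v\cdot s)^{m_vv_j},\qquad C_j>0 .
\end{equation}

\begin{obs}
Under the hypotheses of Proposition 4, if (\ref{b4}) satisfies Eq.~(\ref{b3}),
then (\ref{C}) or (\ref{N}) holds.
\end{obs}

\begin{proof}
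\emph{Step 1: the factors with $v_1,v_2>0$.} Let $\nu(w)$ be the order of $F_v$
at $w$, positive at zeros. By the hypothesis on the noises,
$\gamma_2(v_2,-v_1)\neq0$. So $\gamma$ does not vanish identically on any line
$v\cdot s=w$. Along such a line, $\gamma M$ has order $\nu(w)$. The term
$\ell_jM(s+e_j)$ has order at least $\nu(w+v_j)$, with equality if $w\ne0$.

If $F_v$ had poles, the largest one would give a pole on the left side of
Eq.~(\ref{b3}) only. Hence $\nu\ge0$. The difference $\nu(w+1)-\nu(w)$ is the
order of the rational function $f_v$ at $w$. So on each class $w+\mathbb Z$ the
function $\nu$ is constant far to the left, and $-m_v$ is the sum of these
constants. Hence $m_v\le0$.

Let $v\ne(1,1)$, say $v_1>v_2$, and suppose that one of these constants is
positive. Let $w_0$ be the smallest point of its class with $\nu(w_0)=0$, and
put $w=w_0-v_1$. Then $\nu(w)>0$ and $\nu(w+v_2)>0$, and in particular $w<0$.
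So exactly one of the three terms of Eq.~(\ref{b3}) is nonzero on the line
$v\cdot s=w$, which is impossible. Therefore $F_v$ has finitely many zeros. If
$Q$ is a polynomial with these zeros, then $f_v(w)=c_vQ(w+1)/Q(w)$. Thus
\begin{equation}\label{e3}
m_v=0,\qquad d_v=\deg Q\ge0\qquad(v_1,v_2>0,\ v\ne(1,1)).
\end{equation}

\emph{Step 2: terms of highest degree.} Put $\kappa=-m_{(1,1)}\ge0$ and
$n_j=m_{e_j}$. Then $H_j=C_js_j^{n_j}S^{-\kappa}$. The hypothesis on the noises
gives $\gamma_2\ne0$, so $\max n_j\ge\kappa+1$. If $\max n_j>\kappa+1$, the
highest terms of $\sum\ell_jH_j$ would have to cancel. They cannot, because
$s_j^{n_j+1}$ occurs only in $\ell_js_j^{n_j}$. So the terms of degree two in
$\gamma=\sum\ell_jR_j$ give
\begin{equation}\label{e4}
S^\kappa(D_1s_1^2+\Sigma_{12}s_1s_2+D_2s_2^2)
=D_1\ell_1s_1^{\kappa+1}+D_2\ell_2s_2^{\kappa+1}.
\end{equation}
Here the constants on the right are fixed by the coefficients of
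$s_j^{\kappa+2}$. In particular $H_j=D_js_j^{\kappa+1}S^{-\kappa}$ if $D_j>0$.

For $\kappa=0$, Eq.~(\ref{e4}) is (\ref{C}). For $\kappa\ge1$, the coefficients
of $s_1^{\kappa+1}s_2$ and $s_1s_2^{\kappa+1}$ give
\begin{equation}\label{e5}
D_1a_{21}=\kappa D_1+\Sigma_{12},\qquad D_2a_{12}=\kappa D_2+\Sigma_{12}.
\end{equation}
For $\kappa=1$ this is (\ref{N}). For $\kappa\ge2$, the coefficients of
$s_1^\kappa s_2^2$ and $s_1^2s_2^\kappa$ give
\[
\binom\kappa2D_1+\kappa\Sigma_{12}+D_2=0,\qquad
\binom\kappa2D_2+\kappa\Sigma_{12}+D_1=0 .
\]
So $\Sigma_{12}<0$, and hence $D_1,D_2>0$. If $\kappa\ge3$, then $D_1=D_2$.
By (\ref{e5}), $a_{12}=a_{21}=(\kappa+1)/2-1/\kappa>1$, which is excluded.

\emph{Step 3: the case $\kappa=2$.} Rescale time, and exchange the populations
if necessary, so that $D_1=1$ and $D_2=\tau\ge1$. Then
\[
\Sigma_{12}=-\frac{1+\tau}2,\quad a_{21}=\frac{3-\tau}2,\quad
a_{12}=\frac{3\tau-1}{2\tau},\quad \det A=\frac{3(\tau-1)^2}{4\tau},
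\]
so $\tau>1$. Let $\sum'$ run over the $v$ in (\ref{e3}) with $d_v>0$. By
(\ref{e1}),
\[
R_j=\frac{D_js_j^3}{S^2}\Big(1+\frac{d_{e_j}}{s_j}+\frac{d_{(1,1)}}{S}
+{\sum}'\frac{d_vv_j}{v\cdot s}+\text{terms of degree}\le-2\Big).
\]
The terms of degree one in $\gamma=\sum\ell_jR_j$, multiplied by $S^2$, give
\begin{equation}\label{e6}
S^2(x_1^*\ell_1+x_2^*\ell_2)=d_{e_1}\ell_1s_1^2+\tau d_{e_2}\ell_2s_2^2
+d_{(1,1)}S\gamma_2+{\sum}'d_vK_v ,
\end{equation}
where
\[
K_v=\frac{\ell_1s_1^3-\omega\tau\ell_2s_2^3}{s_1-\omega s_2},\qquad
\omega=-\frac{v_2}{v_1}.
\]
Different $v$ give different denominators, so each $K_v$ in (\ref{e6}) is a
polynomial. Its numerator at $s=(\omega,1)$ equals
\[
\omega(\omega+1)\Big(\omega^2-\frac{\tau-1}2\,\omega-\tau\Big).
\]
We have $\omega<0$ and $\omega\neq-1$, and the last factor is negative on
$[-1,0]$. Hence $\omega<-1$. Division gives
\[
K_v=s_1^3+(a_{21}+\omega)s_1^2s_2+\tau(a_{12}+1/\omega)s_1s_2^2+\tau s_2^3 .
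\]

For a cubic form $T=T_0s_1^3+T_1s_1^2s_2+T_2s_1s_2^2+T_3s_2^3$ define
\[
\Lambda(T)=\tau(T_1-a_{21}T_0)-(T_2-a_{12}T_3).
\]
Direct substitution shows that $\Lambda$ vanishes on $\ell_1s_1^2$,
$\ell_2s_2^2$ and $S\gamma_2$, that $\Lambda(K_v)=\tau(\omega-1/\omega)<0$, and
that
\[
\Lambda(S^2\ell_1)=\frac{3(\tau-1)(3\tau+1)}{4\tau}>0,\qquad
\Lambda(S^2\ell_2)=\frac{3(\tau-1)(\tau+3)}4>0 .
\]
So $\Lambda$ is positive on the left side of (\ref{e6}) and nonpositive on the
right side. Hence $\kappa=2$ is impossible.
\end{proof}

\begin{obs}
Under the hypotheses of Proposition 5, if (\ref{b4}), or (\ref{b4}) multiplied
by a rational function, satisfies Eq.~(\ref{b3}), then (\ref{C}) holds.
\end{obs}

\begin{proof}
We use only the leading parts (\ref{e2}), which a rational factor does not
change. Let $J$ be the set of $j$ for which $H_j$ has the largest degree. The
sum $\sum_{j\in J}\ell_jH_j$ is positive at $s^0$, so it is the leading part of
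$\gamma$. Thus the $H_j$, $j\in J$, have degree one, and
$\gamma_2=\sum_{j\in J}\ell_jH_j$.

\emph{Step 1: counting terms.} Let $I\subset J$, and let $V$ be a subspace that
contains the $e_j$, $j\in I$, and has dimension greater than $|I|$. We claim
that $\gamma_2=\sum_{j\in I}\ell_jH_j$ cannot hold on $V$. For $I=\emptyset$
this follows from positive definiteness, and we use induction on $|I|$.

If two forms $v\cdot s$ and $v'\cdot s$ are proportional on $V$, then so are the
lists $(v_j)_{j\in I}$ and $(v'_j)_{j\in I}$. So after merging proportional
factors, the $H_j$, $j\in I$, still have the form (\ref{e2}) on $V$, with real
$m_v$. They have degree one, so some $v$ has $m_v>0$ and $v_j>0$ for at least
one $j\in I$. Restrict the identity to the hyperplane $v\cdot s=0$ of $V$. The
terms with $v_j>0$ vanish there. The other terms have no pole along the
hyperplane, and it contains their $e_j$. The dimension drops by one and $|I|$
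by at least one, which proves the claim.

The claim with $V=\mathbb R^n$ gives $J=\{1,\dots,n\}$. It also gives $m_v\le0$
for every $v$ with two or more nonzero entries, because otherwise restriction
to $v\cdot s=0$ would remove at least two terms.

\emph{Step 2: restriction to a pair.} On any coordinate subspace containing
$e_k$, the function $H_k$ has degree one, and its factors other than $s_k$ have
nonpositive exponents. So it vanishes at $s_k=0$. We may therefore set $s_k=0$
successively for all $k\ne i,j$. This leaves
\begin{equation}\label{e7}
D_is_i^2+\Sigma_{ij}s_is_j+D_js_j^2=(s_i+a_{ji}s_j)H_i+(a_{ij}s_i+s_j)H_j,
\end{equation}
where
\[
H_i=C_i'\,s_i\prod_{v:\,v_iv_j>0}\Big(1+\frac{v_js_j}{v_is_i}\Big)^{m_vv_i}
\]
and $H_j$ is given by the symmetric formula. Put $K=-\sum m_vv_j$, summed over
the same $v$. For $s_i=1$ and $s_j\to0$,
\[
H_i=C_i'\big(1-Ks_j+O(s_j^2)\big),\qquad H_j=O(s_j^{1+K}).
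\]
Suppose that one of these $m_v$ is negative. Then $K\ge1$, and (\ref{e7}) gives
$C_i'=D_i$ and $\Sigma_{ij}=D_i(a_{ji}-K)$. Since $\Sigma_{ij}\ge0$, we get
$a_{ji}\ge1$. In the same way $a_{ij}\ge1$, which contradicts $a_{ij}a_{ji}<1$.
So all these $m_v$ vanish. Then (\ref{e7}) gives $H_i=D_is_i$, $H_j=D_js_j$ and
$\Sigma_{ij}=a_{ij}D_j+a_{ji}D_i$.
\end{proof}

\end{document}
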